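\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{remar}[prop]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mSpec}{m-Spec}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\Qpbar}{\overline{\mathbb Q}_p}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\Cont}{\mathcal C}
\newcommand{\mm}{\mathfrak m}
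\newcommand{\gfr}{\mathfrak g}
\newcommand{\hfr}{\mathfrak h}
\newcommand{\XX}{\mathfrak X}
\newcommand{\la}{\mathrm{la}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\Ghat}{\widehat G}
\newcommand{\ghat}{\widehat{\mathfrak g}}
\newcommand{\that}{\widehat{\mathfrak t}}
\newcommand{\CG}{{}^{C}G}
\newcommand{\bb}[1]{[\![#1]\!]}

\title[Infinitesimal characters by reduction modulo $p$]{Infinitesimal characters in families\\ by reduction modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Dospinescu, Pa\v{s}k\={u}nas and Schraen on infinitesimal characters in families of $p$-adic Banach space representations and in completed cohomology. It rests on a congruence between polynomials, and uses neither distribution algebras nor any topology on the locally analytic vectors.
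\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\pi$ be a cohomological automorphic representation of a reductive group $G$. The centre $Z(\gfr)$ of the enveloping algebra acts on $\pi_\infty$ by a character, and one expects to read this character off the Hodge--Tate weights of the Galois representation attached to $\pi$. Most systems of Hecke eigenvalues in completed cohomology do not come from any $\pi$. Dospinescu, Pa\v{s}k\={u}nas and Schraen \cite{DPS} showed that, under suitable hypotheses, the relation holds for them as well: $Z(\gfr)$ acts on the locally analytic vectors of the eigenspace by a character determined by the Sen operator. They deduce this from an interpolation theorem for families of Banach space representations. We reprove both results in full, without using any of their intermediate statements.

\subsection{The interpolation theorem}

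Let $L\subset\Qpbar$ be a finite extension of $\Qp$, with ring of integers $\OO$ and uniformizer $\varpi$. Throughout, $(R,\mm)$ is a complete local noetherian $\OO$-algebra with finite residue field, $\XX$ is the rigid generic fibre of $\Spf R$, and $R^{\rig}$ is the ring of analytic functions on $\XX$. The points $x$ of $\XX$ correspond to the maximal ideals $\mm_x$ of $R[1/p]$, and their residue fields $\kappa(x)$ are finite over $L$.

Let $G$ be a connected reductive group over $\Qp$ which splits over $L$, with Lie algebra $\gfr$. Enveloping algebras are taken with coefficients in $L$. We write $\Irr_G(L)$ for the set of irreducible algebraic representations of $G_L$, and $\chi_V\colon Z(\gfr)\to L$ for the infinitesimal character of $V$. Fix a compact open subgroup $K\subset G(\Qp)$ and a finitely generated $R\bb{K}$-module $M$, and consider the Banach space
\[\Pi=\Hom^{\cont}_{\OO}(M,L).\]
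Let $R_V$ be the image of $R$ in the endomorphism ring of $\Hom_K(V,\Pi)$. The superscript $\la$ denotes locally analytic vectors.

\begin{thm}[{\cite[Thm.\,1.1]{DPS}}]\label{intro_local}
Let $\chi\colon Z(\gfr)\to R^{\rig}$ be a homomorphism of $L$-algebras, with specialisations $\chi_x\colon Z(\gfr)\to\kappa(x)$. Suppose that:
\begin{itemize}
\item[(i)] $M/(y_1,\dots,y_h)M$ is finitely generated and projective over $\OO\bb{K}$ for some $M$-regular sequence $y_1,\dots,y_h\in\mm$;
\item[(ii)] $R_V$ is reduced for every $V\in\Irr_G(L)$;
\item[(iii)] $\chi_x=\chi_V$ whenever $V\in\Irr_G(L)$ and $x\in\mSpec R_V[1/p]$.
\end{itemize}
Then $Z(\gfr)$ acts on $\Pi[\mm_x]^{\la}$ through $\chi_x$ for every $x\in\mSpec R[1/p]$.
\end{thm}

We prove this as theorem \ref{families}. That theorem also contains the stronger forms \cite[Thms.\,8.5, 8.6]{DPS}, which allow a type and a fixed central character, and which describe the action of $Z(\gfr)$ on the whole family.

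Here is the argument when $h=0$. Fix $z\in Z(\gfr)$ and put $f=\chi(z)$. The representation $\Pi$ is a direct summand of a space of continuous functions on $K$. The functions given by integral power series on balls of radius $p^{-n}$ project to a bounded $\OO$-submodule $D\subset\Pi$, and as $n$ varies these submodules span $\Pi^{\la}$. Both $z$ and $f$ map $D$ to a bounded subset of $\Pi$, and they agree on algebraic vectors by (ii) and (iii). Lagrange interpolation shows that every element of $D$ is congruent to an algebraic vector modulo $pD$. Hence
\[(z-f)D=p\,(z-f)D.\]
A bounded $p$-divisible subgroup of a Banach space is zero, so $z=f$ on $D$. For general $h$ we apply the same argument to the group $\Zp^h\times K$.

\subsection{The global theorem}

Now let $G$ be a connected reductive group over $\QQ$, with centre $Z$. Assume that $Z(\RR)/A(\RR)$ is compact, where $A$ is the maximal split torus of $Z$. Let $\widetilde H^i$ be the completed cohomology at a sufficiently small tame level, let $\TT$ be its Hecke algebra, and let $\tau$ be a supercuspidal type at $p$. The terms in the following statement are defined in sections \ref{sec_sen} and \ref{sec_global}.

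\begin{thm}[{\cite[Thms.\,1.4, 9.20]{DPS}}]\label{intro_global}
Let $\mm$ be a weakly non-Eisenstein open maximal ideal of $\TT$, with cohomology in degree $q_0$, such that $\TT_{\mm}$ is noetherian. Let $\rho\colon\Gal_{\QQ}\to\CG_f(\TT_{\mm}^{\rig})$ be an admissible representation. Suppose that at every classical point $x$ of type $\tau$ the specialisation $\rho_x$ corresponds to the automorphic representation $\pi_x$ in the sense of Buzzard and Gee. Then $Z(\gfr)$ acts on $(\widetilde H^{q_0}_{\mm}\otimes_{\OO}L)[\mm_x]^{\la}$ through $\zeta^C_{\rho,x}$ for every $x\in\mSpec\TT_{\mm}[1/p]$.
\end{thm}

The statement in \cite{DPS} also asks that $\rho$ map to the cyclotomic character under $\CG_f\to\Gm$. We do not need this.

\subsection{Relation to earlier work}

The plan of checking the identity $z=f$ on algebraic vectors and then propagating it is that of \cite{DPS}. There it is carried out in the space of $R$-locally analytic vectors of Breuil, Hellmann and Schraen \cite{BHS}, using the theory of admissible locally analytic representations \cite{ST}. Two density theorems are proved, both by the Hahn--Banach theorem. The first, for algebraic vectors, rests on Amice's theorem \cite{Amice}. The second, for $R$-eigenvectors among the algebraic vectors, rests on a result about the fibres of Cohen--Macaulay modules. None of these tools appears below. The congruence of lemma \ref{lagrange} and the estimate \eqref{estimate} replace the first density theorem and the functional analysis. The second density theorem is not needed at all. It is enough that an algebraic vector for $\Zp^h\times K$ generates a finite-dimensional $R[1/p]$-module, because the Nullstellensatz then computes $f$ on it.

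On the Galois side we only need that each function $x\mapsto\zeta^C_{\rho,x}(z)$ is analytic. This follows from the analyticity of the Sen polynomial, so we can omit the construction of a Lie algebra valued Sen operator in families and the study of its Galois equivariance. We do not revisit the families twisted by a torsor in \cite{DPS}, which play no role in the two theorems, nor the examples in which the hypotheses are verified.

Several ingredients are borrowed. The twist by $\tau$, the extension of functions from $K$ to an affine space and the use of trace polynomials all occur in \cite{DPS}. The device of absorbing the $y_i$ into the group is also used there, and goes back to \cite{Paskunas} and \cite{BHS}. The global setting is Emerton's \cite{Em06,Em14}. Lemma \ref{lagrange} is a weak form of Amice's theorem. The idea that rigid functions act on a lattice of analytic vectors because the Hecke algebra acts through a finite quotient modulo $p$ is due to Pan \cite{Pan}, and \eqref{estimate} is a version of it. Pan also proves a density statement for overconvergent modular forms by working modulo $p$, with Scholze's fake Hasse invariants in the role of our polynomial $\ell$.

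Later papers extend the results of \cite{DPS} in other directions. Pa\v{s}k\={u}nas and Quast \cite{PQ} replace representations by pseudocharacters. Ivan\v{c}i\'c and McDonald \cite{IM} apply the method to a completed homology group which is only torsion free, and so treat $\GL_n$ over CM fields. Jiang and Pan \cite[\S4]{JP} use a density argument for Hilbert modular varieties, working with analytic vectors of a fixed radius.

\subsection{Outline}

In section \ref{sec_sen} we define $\zeta^C_{\rho,x}$ and show that it is analytic in $x$. In section \ref{sec_poly} we prove two elementary lemmas about power series. Section \ref{sec_families} contains the proof of theorem \ref{intro_local} and does not depend on section \ref{sec_sen}. In section \ref{sec_global} we deduce theorem \ref{intro_global}.

\section{The Sen polynomial and infinitesimal characters}\label{sec_sen}

Let $G$ be a connected reductive group over $\Qp$, split over $L$. Let $\Ghat$ be its dual group over $L$, with Lie algebra $\ghat$ and Cartan subalgebra $\that$. Weights of $G$ are elements of $\that$, and so is the half sum $\delta$ of the positive roots. The $C$-group of \cite{BG} is $\CG_f=\Ghat^T\rtimes\Gamma$. Here $\Ghat^T=\Ghat\rtimes\Gm$, with $\Gm$ acting through the cocharacter $\delta$ of the adjoint group, and $\Gamma$ is the quotient of the absolute Galois group acting faithfully on the based root datum. A continuous Galois representation with values in $\CG_f$ is \emph{admissible} if it lifts the projection to $\Gamma$. The same definitions apply over $\QQ$. The Lie algebra $\ghat^T$ of $\Ghat^T$ is $\ghat\oplus L$ as a vector space, and the element $\xi=(-2\delta,2)$ is central.

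By the theorems of Harish-Chandra and Chevalley, an element $z\in Z(\gfr)$ determines a unique invariant polynomial on $\ghat$ whose value at $\lambda+\delta$ is $\chi_V(z)$ whenever $V\in\Irr_G(L)$ has highest weight $\lambda$. Let $P_z$ be its composite with the projection $\ghat^T\to\ghat$ along $\xi$, which is $(Y,t)\mapsto Y+t\delta$. Then $P_z$ is an invariant polynomial on $\ghat^T$, and
\begin{equation}\label{HC}
P_z(\lambda,1)=\chi_V(z).
\end{equation}

Let $\rho\colon\Gal_{\Qp}\to\CG_f(R^{\rig})$ be admissible. As $G_L$ is split, $\rho$ maps $\Gal_L$ into $\Ghat^T(R^{\rig})$. Let $x\colon R\to\Qpbar$ be a homomorphism of $\OO$-algebras, that is, a point of $\XX$ together with an embedding $\kappa(x)\subset\Qpbar$ over $L$. The specialisation $\rho_x|_{\Gal_L}$ has a Sen operator in $(\Cp\otimes_{\Qp}\kappa(x))\otimes_L\ghat^T$, see \cite{Sen80}. We denote its image under the multiplication map $\Cp\otimes_{\Qp}\kappa(x)\to\Cp$ by
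\[\Theta_x\in\Cp\otimes_L\ghat^T.\]
For an algebraic representation $r$ of $\Ghat^T$, the endomorphism $dr(\Theta_x)$ is the corresponding component of the Sen operator of $r\circ\rho_x$. If $\rho_x$ is Hodge--Tate, then $\Theta_x$ is the derivative of its Hodge--Tate cocharacter. The cyclotomic character has weight $1$.

\begin{defi}
For $z\in Z(\gfr)$ we put $\zeta^C_{\rho,x}(z)=P_z(\Theta_x)$.
\end{defi}

This is the formula of \cite[\S4.7]{DPS} at the point $x$, with the auxiliary embedding of a splitting field into $L$ taken to be the inclusion.

\begin{lem}\label{analytic}
For every $z\in Z(\gfr)$ there is $f\in R^{\rig}$ such that $f(x)=\zeta^C_{\rho,x}(z)$ for all $x$.
\end{lem}

\begin{proof}
The invariant polynomials on $\ghat^T$ are spanned by the functions $Y\mapsto\tr(dr(Y)^k)$ with $k\ge0$. Indeed, restriction to a Cartan subalgebra embeds them into the invariants of the Weyl group. These are spanned by the sums $\sum_w(w\mu)^k$, where $\mu$ is a character of the maximal torus, and each orbit sum of characters is an integral combination of characters of representations.

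It therefore suffices to show that the coefficients of the characteristic polynomial of $dr(\Theta_x)$ are analytic in $x$. We use Sen's theorem \cite{Sen88,Sen93}, see also \cite{BC}: a continuous representation of $\Gal_L$ on a finite free module over an affinoid algebra $B$ has a Sen operator, compatible with base change in $B$, whose characteristic polynomial has coefficients in $L\otimes_{\Qp}B$. Apply this to $r\circ\rho$ over each affinoid open subset of $\XX$, and map the coefficients to $B$ by multiplication. The resulting functions glue and have the required values.
\end{proof}

In particular $\zeta^C_{\rho,x}$ takes values in $\kappa(x)$, and as a map to $\kappa(x)$ it depends only on $\mm_x$.

\section{Polynomials modulo \texorpdfstring{$p$}{p}}\label{sec_poly}

Let $\mathbf H$ be a linear algebraic group over $\Qp$, with Lie algebra $\hfr$, and let $H\subset\mathbf H(\Qp)$ be a compact open subgroup. Choose a closed embedding $\mathbf H\subset\GL_d$ such that $H\subset\GL_d(\Zp)$. Then $H$ is a compact submanifold of $X=M_d(\Zp)$. It acts by right translation on the spaces of continuous functions $\Cont(X,L)$ and $\Cont(H,L)$.

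Let $\OO\langle t\rangle$ be the ring of power series over $\OO$, with coefficients tending to $0$, in the entries of a $d\times d$ matrix $t$. For $n\ge1$ put
\[B_n=\{\phi\colon X\to\OO \mid \phi(a+p^nt)\in\OO\langle t\rangle\text{ for all }a\in X\}\]
and $H_n=H\cap(1+p^{n+1}X)$. The ring $B_n$ is a product of copies of $\OO\langle t\rangle$, one for each coset of $p^nX$.

\begin{lem}\label{taylor}
\begin{itemize}
\item[(i)] Every locally analytic function $H\to L$ is the restriction of an element of $B_n[1/p]$ for some $n$.
\item[(ii)] The elements of $B_n$ are locally analytic vectors of $\Cont(X,L)$. We have $(g-1)B_n\subset pB_n$ for $g\in H_n$, and $p^nYB_n\subset B_n$ for $Y\in\hfr\cap X$.
\end{itemize}
\end{lem}

\begin{proof}
In suitable local charts $H$ is a coordinate subspace of $X$, so the function extends locally. Partitioning $X$ into finitely many small balls, we extend it to a locally analytic function on $X$. By compactness this lies in some $B_n[1/p]$, which proves (i).

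If $x=a+p^nt$ and $Y\in X$, then $x(1+p^nY)=a+p^n(t+aY+p^ntY)$. So for $\phi\in B_n$ there is an expansion in the entries of $Y$,
\[\phi\bigl(x(1+p^nY)\bigr)=\phi(x)+\sum_{\nu\neq0}\phi_\nu(x)Y^\nu,\]
where $\phi_\nu\in B_n$ tends to $0$ $p$-adically. Thus $\phi$ is a locally analytic vector. The two inclusions follow by taking $Y\in pX$ and by differentiating at $Y=0$, respectively.
\end{proof}

\begin{lem}\label{lagrange}
Every $\phi\in B_n$ is congruent modulo $pB_n$ to a polynomial with coefficients in $L$.
\end{lem}

\begin{proof}
Consider the Lagrange polynomial $\ell_1(s)=\prod_{0<b<p^n}(1-s/b)$ in one variable. For an integer $0\le c<p^n$ we have
\[\ell_1(c+p^ns)=\prod_{0<b<p^n}\frac{b-c-p^ns}{b}.\]
If $c=0$, then each factor lies in $1+p\Zp[s]$. If $c\neq0$, then the numerator has Gauss norm $|p^n|$ for $b=c$ and $|b-c|$ for $b\ne c$. The differences $b-c$ with $b\neq c$ represent each class modulo $p^n$ other than $0$ and $-c$ exactly once, and $|\cdot|$ is constant on each non-zero class. So the product has Gauss norm $|p^n/c|\le|p|$. Hence the polynomial $\ell(x)=\prod_{i,j}\ell_1(x_{ij})$ is congruent modulo $pB_n$ to the indicator function of $p^nX$.

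Let $a$ run through representatives of $X/p^nX$. By truncating power series, choose polynomials $\phi_a$ with $(\phi-\phi_a)(a+p^nt)\in p\OO\langle t\rangle$. Choose $k\ge1$ such that $p^k\phi_a\in pB_n$ for all $a$. Then
\[\phi(x)\equiv\sum_a\ell(x-a)^k\phi_a(x)\pmod{pB_n},\]
because the term indexed by $a$ is congruent to $\phi$ on $a+p^nX$ and to $0$ on the other cosets.
\end{proof}

\section{Infinitesimal characters in families}\label{sec_families}

The ring $R$ is a quotient of a power series ring over a finite unramified extension of $\OO$. This makes $\XX$ a closed subspace of an open unit polydisc, and every analytic function on such a subspace extends to the polydisc \cite[Satz 2.4]{Kiehl}. Grouping terms by degree, we can therefore write any $f\in R^{\rig}$ as
\begin{equation}\label{series}
f=\sum_{j\ge0}a_jr_j,\qquad a_j\in L,\quad r_j\in\mm^j,\quad |a_j|c^j\to0\ \text{ for all }0<c<1.
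\end{equation}
We fix $f$ and one such expansion. If $v$ lies in a Banach space with an action of $R$, then $fv$ means $\sum_ja_jr_jv$, provided that this series converges. If $\mm_xv=0$, then $fv=f(x)v$.

\subsection{From algebraic to locally analytic vectors}

Let $\mathbf H$ and $H$ be as in section \ref{sec_poly}. A vector in a representation of $H$ is \emph{algebraic} if it lies in the image of an $H$-equivariant map from a finite-dimensional algebraic representation of $\mathbf H_L$.

\begin{prop}\label{key}
Let $\Pi^\circ$ be a direct summand of the $\OO[H]$-module $\Cont(H,\OO)^m$, equipped with an action of the $\OO$-algebra $R$ which commutes with $H$. Let $\Pi=\Pi^\circ[1/p]$ and $u\in U(\hfr)$. Then $fv$ converges for all $v\in\Pi^{\la}$. If $uv=fv$ for all algebraic $v\in\Pi$, then $uv=fv$ for all $v\in\Pi^{\la}$.
\end{prop}

\begin{proof}
Restriction to $H$ followed by projection is a continuous $H$-equivariant map $\Cont(X,L)^m\to\Pi$. It sends polynomials to algebraic vectors, since the polynomials of bounded degree form an algebraic representation of $\GL_d$. Let $D_n\subset\Pi^\circ$ be the image of $B_n^m$. The coordinates $v_i(g)=(gv)_i(1)$ of a vector $v\in\Pi^{\la}$ are locally analytic functions on $H$, so $\Pi^{\la}=\bigcup_nD_n[1/p]$ by lemma \ref{taylor}. It thus suffices to treat $v\in D=D_n$ for a fixed $n$.

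Let $I$ be the ideal of $\OO[H_n]$ generated by $p$ and the elements $g-1$. By lemma \ref{taylor}(ii), the set $uD$ is bounded and $I^jD\subset p^jD$ for all $j$.

Put $Q=\Pi/\Pi^\circ$. The $R$-submodule $Q[I]$ of elements killed by $I$ embeds into $\Cont(H/H_n,p^{-1}\OO/\OO)^m$. It is therefore finite, and killed by $\mm^k$ for some $k\ge1$. If $w\in Q[I^j]$, then $I^{j-1}w\subset Q[I]$, and so $\mm^kw\subset Q[I^{j-1}]$. By induction $\mm^{kj}$ kills $Q[I^j]$. As $Q[I^j]$ contains the image of $p^{-j}D$, we obtain
\begin{equation}\label{estimate}
\mm^{kj}D\subset p^j\Pi^\circ\qquad\text{for all }j\ge0.
\end{equation}
For $v\in D$ this gives $\|a_jr_jv\|\le|a_j|\,|p|^{\lfloor j/k\rfloor}$, a bound which is independent of $v$ and tends to $0$ by \eqref{series}. So $fv$ converges and $fD$ is bounded.

Finally, lemma \ref{lagrange} gives $D=D^{\alg}+pD$, where $D^{\alg}$ is the set of algebraic vectors in $D$. If $u-f$ kills $D^{\alg}$, then the bounded subgroup $E=(u-f)D$ of $\Pi$ satisfies $E=pE$. Hence $E=0$.
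\end{proof}

The next lemma will compute $f$ on algebraic vectors.

\begin{lem}\label{reduced}
Let $R'$ be a reduced quotient of $R$, and suppose that $f$ takes the same value $c\in L$ at all points of $\mSpec R'[1/p]$. Then $f$ acts by $c$ on every $R'[1/p]$-module of finite dimension over $L$.
\end{lem}

\begin{proof}
We may assume that $R'=R$ and that the module is $R[1/p]/\mm_x^e$. The completed local ring $\widehat{\OO}_{\XX,x}$ is the completion of $R[1/p]$ at $\mm_x$ \cite[Lem.\,7.1.9]{deJong}. It is reduced, because the completion of a reduced complete local noetherian ring at any prime is reduced \cite[Thms.\,32.2, 32.3]{Matsumura}. By the Nullstellensatz \cite[\S6.1]{BGR}, $f-c$ is nilpotent on an affinoid neighbourhood of $x$. So $f=c$ in $\widehat{\OO}_{\XX,x}$, and the series \eqref{series} converges to $c$ in its quotient $R[1/p]/\mm_x^e$.
\end{proof}

\subsection{The interpolation theorem with a type}

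Let $G$, $K$, $M$ and $\Pi$ be as in theorem \ref{intro_local}. Let $\tau=\sigma\otimes\eta$, where $\sigma$ is a non-zero finite-dimensional smooth representation of $K$ over $L$ and $\eta\colon K\to\OO^\times$ is a continuous character. Then $\gfr$ acts on $\tau$ by the scalars $d\eta$, so for $V\in\Irr_G(L)$ the representation $V\otimes\tau$ has an infinitesimal character $\chi_{V\otimes\tau}$. We write $R_{V\otimes\tau}$ for the image of $R$ in the endomorphism ring of $\Hom_K(V\otimes\tau,\Pi)$.

To include the case of a fixed central character, let $Z_0$ be either the trivial group or the centre of $G$, and put $C=K\cap Z_0(\Qp)$. We assume that $C$ acts on $\tau$ by a character $\psi$ and on $M$ by $\psi^{-1}$.

\begin{thm}\label{families}
Let $z\in Z(\gfr)$ and $f\in R^{\rig}$. Suppose that:
\begin{itemize}
\item[(i)] for some $M$-regular sequence $y_1,\dots,y_h\in\mm$, the $\OO\bb{K}$-module $M/(y_1,\dots,y_h)M$ is finitely generated, and is projective among the compact $\OO\bb{K}$-modules on which $C$ acts by $\psi^{-1}$;
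\item[(ii)] $R_{V\otimes\tau}$ is reduced for every $V\in\Irr_{G/Z_0}(L)$;
\item[(iii)] $f(x)=\chi_{V\otimes\tau}(z)$ whenever $V\in\Irr_{G/Z_0}(L)$ and $x\in\mSpec R_{V\otimes\tau}[1/p]$.
\end{itemize}
Let $(b_i)\in\Zp^h$ act on $M$ by $\prod_i(1+y_i)^{b_i}\in R^\times$. Then $zv=fv$ for every $v\in\Pi$ which is locally analytic for $\Zp^h\times K$. In particular, $z$ acts on $\Pi[\mm_x]^{\la}$ by $f(x)$ for every $x\in\mSpec R[1/p]$.
\end{thm}

\begin{proof}
The group $H=\Zp^h\times K/C$ is a compact open subgroup of $\mathbf H(\Qp)$, where $\mathbf H=\mathbb G_a^h\times G/Z_0$. Choose a $K$-stable lattice $\tau^\circ\subset\tau$. Then $N=M\otimes_{\OO}\tau^\circ$ is a compact $\OO\bb{H}$-module, and its dual Banach space is $\Pi'=\Hom_L(\tau,\Pi)$. We check the hypotheses of proposition \ref{key} for $\Pi'$.

Tensoring with $\tau^\circ$ preserves finite generation and has an exact right adjoint. So by (i) the module $\overline N=N/(y_1,\dots,y_h)N$ is finitely generated and projective over $\OO\bb{K/C}$. Choose an $\OO\bb{K/C}$-linear section $s\colon\overline N\to N$, and consider
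\[\overline N\bb{T_1,\dots,T_h}\longrightarrow N,\qquad\sum_\nu n_\nu T^\nu\longmapsto\sum_\nu y^\nu s(n_\nu).\]
The two sides are complete and separated for the $(T_1,\dots,T_h)$-adic and $(y_1,\dots,y_h)$-adic filtrations. The map is bijective on graded pieces, since a regular sequence is quasi-regular \cite[Thm.\,16.2]{Matsumura}. It is therefore an isomorphism, and $N$ is finitely generated and projective over $\OO\bb{K/C}\bb{T_1,\dots,T_h}=\OO\bb{H}$. Dually, the unit ball of $\Pi'$ is a direct summand of some $\Cont(H,\OO)^m$.

An element $Y\in\gfr$ acts on $(\Pi')^{\la}$ by $\phi\mapsto Y\circ\phi-d\eta(Y)\phi$. Hence composition with $Y$ is given by an element of $U(\hfr)$, and there is $u\in U(\hfr)$ such that $u\phi=z\circ\phi$ for all $\phi\in(\Pi')^{\la}$.

Let $W$ be a finite-dimensional algebraic representation of $\mathbf H_L$. Its restriction to $G/Z_0$ is a direct sum of irreducible representations $V_i$, so we have an inclusion of $R$-modules
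\[\Hom_H(W,\Pi')\subset\bigoplus_i\Hom_K(V_i\otimes\tau,\Pi).\]
The left-hand side is finite-dimensional, because $\Hom_H(W,\Cont(H,L))=W^*$. So the components $\iota_i$ of any $\iota\in\Hom_H(W,\Pi')$ lie in finite-dimensional $R_{V_i\otimes\tau}[1/p]$-modules. By (ii), (iii) and lemma \ref{reduced},
\[f\iota_i=\chi_{V_i\otimes\tau}(z)\,\iota_i=z\circ\iota_i.\]
Thus $u\phi=f\phi$ for all algebraic $\phi\in\Pi'$, and by proposition \ref{key} for all $\phi\in(\Pi')^{\la}$. Taking $\phi=\alpha(\cdot)v$, with $\alpha$ a non-zero linear form on $\tau$, gives $zv=fv$.

For the last assertion, $\Zp^h$ acts on $\Pi[\mm_x]$ by a continuous character with values in $\kappa(x)^\times$. Such a character is locally analytic, so every $v\in\Pi[\mm_x]^{\la}$ is locally analytic for $\Zp^h\times K$.
\end{proof}

Theorem \ref{intro_local} is the case where $\tau$ and $Z_0$ are trivial and $f=\chi(z)$.

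\begin{remar}
In \cite[Thms.\,8.5, 8.6]{DPS} the conclusion is stated for the $R$-locally analytic vectors of \cite[Def.\,3.2]{BHS}. These vectors are locally analytic for the action of $\Zp^s\times K$ defined by any presentation $\OO\bb{T_1,\dots,T_s}\twoheadrightarrow R$. Choosing a presentation with $T_i\mapsto y_i$ for $i\le h$, we see that theorem \ref{families} applies to them. The action of $R^{\rig}$ on them is continuous, so it is given by the series $fv$. Thus those two theorems are the two cases of $Z_0$ in theorem \ref{families}. This covers the form which \cite{DPS} applies to patched modules.
\end{remar}

\section{Application to completed cohomology}\label{sec_global}

Let $G$, $Z$ and $A$ be as in theorem \ref{intro_global}, with $G$ split over $L$. Fix an embedding $\overline{\QQ}\subset\Qpbar$ and an isomorphism $\Qpbar\cong\CC$.

\subsection{Completed cohomology}

Let $K_\infty\subset G(\RR)$ be a maximal compact subgroup and let $K^p=\prod_{\ell\ne p}K_\ell$ be a tame level. For a compact open subgroup $U\subset G(\Qp)$ put
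\[Y_U=G(\QQ)\backslash G(\mathbb A)/A(\RR)^\circ K_\infty^\circ K^pU.\]
Our assumption on $Z$ gives $A(\RR)^\circ K_\infty^\circ=Z(\RR)^\circ K_\infty^\circ$. We take $K^p$ sufficiently small, so that the action of $G(\QQ)$ in this quotient is free for all $U$. Then $Y_U$ is a manifold with the homotopy type of a finite complex, and $Y_{U'}\to Y_U$ is a Galois covering with group $U/U'$ when $U'$ is open and normal in $U$. A $U$-module $W$ defines a local system on $Y_U$, which we also denote by $W$ \cite[\S2.2]{Em06}. The completed cohomology is
\[\widetilde H^i=\varprojlim_s\varinjlim_UH^i(Y_U,\OO/\varpi^s).\]

Let $S\ni p$ be a finite set of primes outside which $K_\ell$ is hyperspecial, and let $\TT^{\mathrm{univ}}$ be the spherical Hecke algebra over $\OO$ away from $S$. Let $\TT$ be the closure of its image in $\prod\End H^i(Y_U,W)$. The product is over all $i$, all $U$ and all finite $\OO\bb{U}$-modules $W$, where \emph{finite} means discrete of finite cardinality. Being commutative and profinite, $\TT$ is a product of local rings, so localisation at an open maximal ideal $\mm$ is given by an idempotent. We assume that $\mm$ is \emph{weakly non-Eisenstein}: there is an integer $q_0$ such that
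\begin{equation}\label{vanishing}
H^i(Y_U,\OO/\varpi)_{\mm}=0\qquad\text{for $i\neq q_0$ and all sufficiently small $U$.}
\end{equation}
We also assume that $R=\TT_{\mm}$ is noetherian. Fix a compact open subgroup $K\subset G(\Qp)$ and put $\Pi=\widetilde H^{q_0}_{\mm}\otimes_{\OO}L$. The next two lemmas are known, see \cite{Em14} and \cite[\S9]{DPS}, and we include short proofs.

\begin{lem}\label{projective}
There is an $R\bb{K}$-module $M$, finitely generated and projective over $\OO\bb{K}$, such that $\Pi\cong\Hom_{\OO}^{\cont}(M,L)$. For every continuous representation $W$ of $K$ on a finite-dimensional $L$-vector space, we have $\Hom_K(W,\Pi)\cong H^{q_0}(Y_K,W^*)_{\mm}$ as $R$-modules.
\end{lem}

\begin{proof}
Consider the functors $F^i(W)=H^i(Y_K,W)_{\mm}$ on finite $\OO\bb{K}$-modules. For $U$ open and normal in $K$, Shapiro's lemma gives
\begin{equation}\label{shapiro}
F^i\bigl(\Cont(K/U,\OO/\varpi^s)\bigr)=H^i(Y_U,\OO/\varpi^s)_{\mm}.
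\end{equation}
By \eqref{vanishing} this vanishes for $i\ne q_0$ and $U$ small. Every finite module is both a submodule and a quotient of a finite sum of these modules $\Cont(K/U,\OO/\varpi^s)$. Moreover $F^i=0$ for $i<0$ and for $i>\dim Y_K$. Dimension shifting from both ends now shows that $F^i=0$ for $i\neq q_0$, so $F^{q_0}$ is exact.

A left exact functor on finite modules is pro-representable \cite[\S A.3]{Grothendieck}. Thus $F^{q_0}=\Hom^{\cont}_{\OO\bb{K}}(M,-)$ for a profinite module $M$, on which $R$ acts by functoriality. It is projective because $F^{q_0}$ is exact. Now \eqref{shapiro} reads
\[\Hom^{\cont}_{\OO\bb{U}}(M,\OO/\varpi^s)=H^{q_0}(Y_U,\OO/\varpi^s)_{\mm}.\]
This group is finite, so $M$ is finitely generated by Nakayama's lemma for a pro-$p$ subgroup $U$. Passing to the limit over $U$ and $s$ identifies $\Pi$ with the dual of $M$. Finally $\Hom_K(W,\Pi)=\Hom_{\OO\bb{K}}^{\cont}(M,W^*)$. The last assertion follows by applying $F^{q_0}$ to the finite quotients of a $K$-stable lattice in $W^*$, passing to the limit and inverting $p$.
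\end{proof}

\subsection{Classical points}

Let $\tau$ be a \emph{supercuspidal type}. This means a smooth absolutely irreducible representation of $K$ over $L$ such that every irreducible smooth representation of $G(\Qp)$ over $\Qpbar$ containing it is supercuspidal. A \emph{classical point of type $\tau$} and weight $V\in\Irr_G(L)$ is a homomorphism of $\OO$-algebras $x\colon R_{V\otimes\tau}\to\Qpbar$.

\begin{lem}\label{classical}
Let $V\in\Irr_G(L)$. The ring $R_{V\otimes\tau}$ is reduced. Every classical point $x$ of type $\tau$ and weight $V$ is the system of Hecke eigenvalues of a cuspidal representation $\pi_x$ contributing to \eqref{franke} below. For any such $\pi_x$, the infinitesimal character of $\pi_{x,\infty}$ is $\chi_V$.
\end{lem}

\begin{proof}
Let $\mathcal A$ be the space of automorphic forms of tame level $K^p$ on which $A(\RR)^\circ$ acts by the same character as on $V_{\CC}$. Let $\widetilde{\gfr}$ be the real Lie algebra of the common kernel of the rational characters of $G$. Franke's theorem \cite[Thm.\,18]{Franke} gives an isomorphism
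\[\varinjlim_UH^{q_0}(Y_U,V^*)\otimes_L\CC\cong H^{q_0}(\widetilde{\gfr},K_\infty^\circ;\mathcal A\otimes V_{\CC}^*),\]
compatible with the actions of $\TT^{\mathrm{univ}}$ and $G(\Qp)$. The constant terms embed $\mathcal A/\mathcal A_{\mathrm{cusp}}$ into a sum of representations of $G(\Qp)$ parabolically induced from proper Levi subgroups. These have no supercuspidal subquotient, so they do not contain $\tau$. Applying the exact functor $\Hom_K(\tau,-)$, we find that $H^{q_0}(Y_K,(V\otimes\tau)^*)\otimes_L\CC$ is isomorphic to
\begin{equation}\label{franke}
\bigoplus_{\pi}H^{q_0}(\widetilde{\gfr},K_\infty^\circ;\pi_\infty\otimes V^*_{\CC})\otimes\Hom_K(\tau_{\CC},\pi_p)\otimes(\pi^{p,\infty})^{K^p}.
\end{equation}
Here $\pi$ runs, with multiplicity, through the cuspidal representations with the given character of $A(\RR)^\circ$.

The algebra $\TT^{\mathrm{univ}}$ acts by scalars on each summand. By lemma \ref{projective} it therefore acts semisimply on the finite-dimensional space $\Hom_K(V\otimes\tau,\Pi)$, with systems of eigenvalues coming from \eqref{franke}. Its image is dense in $R$, and so spans $R_{V\otimes\tau}[1/p]$. This proves the first two assertions. By Wigner's lemma \cite[Cor.\,I.4.2]{BW}, a summand is zero unless $Z(\widetilde{\gfr})$ acts on $\pi_\infty$ and $V_{\CC}$ by the same character. Since $A(\RR)^\circ$ also acts on both by the same character, the third assertion follows.
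\end{proof}

\subsection{Proof of the global theorem}

The hypothesis of theorem \ref{intro_global} is that $\rho_x$ and $\pi_x$ are related as in \cite[Conj.\,5.3.4]{BG} at each classical point of type $\tau$. We use only the following part of this relation \cite[Rem.\,5.3.5]{BG}. If the infinitesimal character of $\pi_{x,\infty}$ has Harish-Chandra parameter $\lambda_\infty\in\that$, then $\rho_x$ is Hodge--Tate at $p$, with Hodge--Tate cocharacter conjugate to $\lambda_\infty+\frac12\xi$.

\begin{proof}[Proof of theorem \ref{intro_global}]
Let $z\in Z(\gfr)$, and let $f\in R^{\rig}$ be given by lemma \ref{analytic} for $\rho|_{\Gal_{\Qp}}$. We apply theorem \ref{families} with $Z_0$ trivial and $h=0$. Condition (i) holds by lemma \ref{projective} and condition (ii) by lemma \ref{classical}.

For (iii), let $x$ be a classical point of type $\tau$ and weight $V$, and let $\lambda$ be the highest weight of $V$. By lemma \ref{classical} we may take $\lambda_\infty=\lambda+\delta$, so $\Theta_x$ is conjugate to $\lambda+\delta+\frac12\xi=(\lambda,1)$. By \eqref{HC}, and because $\tau$ is smooth,
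\[f(x)=P_z(\Theta_x)=P_z(\lambda,1)=\chi_V(z)=\chi_{V\otimes\tau}(z).\]
Hence $z$ acts on $\Pi[\mm_x]^{\la}$ by $f(x)=\zeta^C_{\rho,x}(z)$ for every $x\in\mSpec R[1/p]$.
\end{proof}

\begin{remar}
In this proof the rings $R_{V\otimes\tau}[1/p]$ are finite products of fields, so lemma \ref{reduced} is obvious. The results of commutative algebra quoted in section \ref{sec_families} are needed only when $h>0$.
\end{remar}

\end{document}
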